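# Global regularity and uniqueness for viscoelastic damage with quadratic strain coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Frémond's theory, damage is driven by a quantity that is quadratic in the strain. In three dimensions, with the ordinary Laplacian in the damage equation, strong solutions were known only for short times. We prove that they exist for all times and for data of any size, and that weak solutions are strong and unique. The result covers quasi-static and dynamic Kelvin–Voigt materials, and reversible and irreversible damage. It includes the brain tumor model of Cavalleri, Colli, Miranville and Rocca with the quadratic coupling they left open. The key fact is that a bounded subsolution of the heat equation can oscillate at only boundedly many scales around any point.

## 1. The problem and the result

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be bounded, connected and smooth. Let $T>0$, $Q=\Omega\times(0,T)$ and $\varepsilon(u)=\frac12(\nabla u+\nabla u^{\top})$. We study

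$$\varphi_t-\Delta\varphi=\mathsf p(\sigma,z)\varphi(1-\varphi)-\mathsf g(\sigma,z)\varphi,\tag{1a}$$

$$\sigma_t-\Delta\sigma+\frac{k_1(\varphi,z)\sigma}{k_2(\varphi,z)+\sigma}=J(\varphi,z),\tag{1b}$$

$$\rho u_{tt}-\operatorname{div}\big[A(\varphi,z)\varepsilon(u_t)+B(\varphi,z)\varepsilon(u)\big]=f,\tag{1c}$$

$$z_t+\mathcal R(z_t)-\Delta z+\beta(z)\ni-\Psi(x,t,\varphi,z,\varepsilon(u)).\tag{1d}$$

Here $\varphi$ is the tumor density (with carrying capacity 1), $\sigma$ the lactate, $u$ the displacement and $z\in[0,1]$ the damage variable. The mechanics is quasi-static ($\rho=0$) or dynamic ($\rho=1$). Damage is reversible ($\mathcal R=0$) or irreversible ($\mathcal R=\partial I_{(-\infty,0]}$, which forces $z_t\le0$).

On $\partial\Omega$ we impose $\partial_\nu\varphi=\partial_\nu z=0$, $\partial_\nu\sigma=\sigma_\Gamma-\sigma$ and $u=0$, and we put $V=H^1_0(\Omega;\mathbb R^n)$. If $\rho=1$ we also allow a traction-free boundary, and then $V=H^1(\Omega;\mathbb R^n)$. The initial data are $\varphi_0,\sigma_0,u_0,z_0$, together with $u_t(0)=v_0$ if $\rho=1$.

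The case $\rho=0$, $\mathcal R=0$ is the tumor model of [CCMR]. If $A,B,\Psi$ do not depend on $\varphi$, then (1c)–(1d) is the viscoelastic Frémond–Nedjar damage system [FN]. The driving force obtained by differentiating the free energy is

$$\Psi=\tfrac12\,\partial_zB(\varphi,z)\,\varepsilon(u):\varepsilon(u)+\pi(z)-w(x,t),\qquad \partial_zB\ge0 .\tag{2}$$

The sign condition says that damage weakens the material. The difficulty is that energy estimates bound (2) only in $L^\infty(0,T;L^1)$, while they give no continuity of the coefficients in (1c).

### Previous results

* Cavalleri, Colli, Miranville and Rocca [CCMR] prove well-posedness of the tumor model when $\Psi$ is globally Lipschitz in the strain. They state that they cannot handle quadratic dependence. Cavalleri and Miranville [CM] also assume that $\Psi$ is bounded, because no bound on $\varepsilon(u)$ was available.
* For quadratic coupling, local solutions go back to Bonetti, Schimperna and Segatti [BS, BSS]. Many global results replace $-\Delta z$ by a $p$-Laplacian with $p>n$ or by a higher-order operator, so that the energy forces $z$ to be continuous [KRZ, RR].
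* With the ordinary Laplacian, Farshbaf-Shaker and Heinemann [FH] prove global strong well-posedness in **two** dimensions.
* In **three** dimensions the best result I know is due to Lasarzik, Rocca and Rossi [LRR]. For the dynamic irreversible system they obtain global weak solutions, **local** strong solutions, and weak–strong uniqueness for smooth potentials.
* Rakovsky [Ra] proves regularity for the related Ambrosio–Tortorelli flow in all dimensions when $u$ is **scalar**. His proof uses the De Giorgi–Nash–Moser theorem, which fails for systems.

### Hypotheses

**(H1)** $\mathsf p,\mathsf g,k_1,k_2,J$ are bounded, Lipschitz and nonnegative, and $\inf k_2>0$.

**(H2)** $A,B$ are Lipschitz maps from $[0,1]^2$ to the self-adjoint operators on symmetric matrices, and $A$ is uniformly positive definite.

**(H3)** $\beta$ is a maximal monotone graph whose domain has closure $[0,1]$. Its minimal section is denoted by $\beta^0$.

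**(H4)** $\Psi(x,t,\varphi,z,e)$ is measurable in $(x,t)$ and $-K\le\Psi\le K(1+|e|^2)$. With $L=1+|e|+|e'|$,
$$|\Psi(x,t,\varphi,z,e)-\Psi(x,t,\varphi',z',e')|\le KL^2(|\varphi-\varphi'|+|z-z'|)+KL|e-e'|.$$

**(H5)** $f,\sigma_0,\sigma_\Gamma$ are bounded, $\sigma_0,\sigma_\Gamma\ge0$, and $u_0,v_0\in V\cap W^{1,\infty}$. The functions $\varphi_0,z_0\in C^2(\overline\Omega;[0,1])$ have zero normal derivative, and $\beta^0(z_0)$ is bounded.

The force (2) satisfies (H4) if $\partial_zB$ and $\pi$ are Lipschitz and $w$ is bounded. No convexity in $z$ is assumed, and $B$ may vanish at $z=0$.

A **strong solution** satisfies (1a)–(1c) variationally, as specified in §2.1. In addition, for every $p<\infty$,
$$\varphi,z\in W^{2,1}_p(Q),\qquad u\in W^{1,p}(0,T;W^{1,p}(\Omega)),$$
$\partial_\nu z=0$, and $z_t+\eta-\Delta z+\xi=-\Psi$ a.e. for some $\eta,\xi\in L^p(Q)$ with $\eta\in\mathcal R(z_t)$ and $\xi\in\beta(z)$.

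> **Theorem.** Assume (H1)–(H5). Let $n\le5$ if $\rho=0$, and let $n$ be arbitrary if $\rho=1$. For every $T>0$, and for both reversible and irreversible damage, the following hold.
>
> **(i)** System (1) has exactly one strong solution.
>
> **(ii)** Consider two sets of data with common bounds in (H5). Let $\mathfrak d$ be the sum of the $L^\infty$ distances between their $\varphi_0,\sigma_0,z_0,f,\sigma_\Gamma$ and the $W^{1,\infty}$ distances between their $u_0,v_0$. Then, for every $p<\infty$,
> $$\|(\varphi_1,\sigma_1,z_1)-(\varphi_2,\sigma_2,z_2)\|_{L^\infty(Q)}+\|u_1-u_2\|_{W^{1,p}(0,T;W^{1,p})}\le C_p\,\mathfrak d .$$
>
> **(iii)** Every weak solution in the sense of §2.1 equals the strong solution.
>
> **(iv)** If $\rho=0$ and $u_0\in C^2(\overline\Omega)$, then $\nabla u$ and $\nabla u_t$ are bounded in $Q$. If also the domain of $\beta$ is $(0,1)$, then $z$ stays in a compact subinterval of $(0,1)$.

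For $n=3$, parts (i) and (ii) settle the quadratic case left open in [CCMR], and (iv) gives the strain bound missing in [CM]. Under our hypotheses, (iii) shows that the global weak solutions of [LRR] are regular and unique. Parts (i) and (ii) allow irreversibility together with an arbitrary nonsmooth potential. Vanishing viscosity and mixed boundary conditions are not treated.

### Idea of the proof

Since $\Psi\ge-K$, the truncations $(z-\delta)_+$ are bounded subsolutions of the heat equation, up to a bounded error. They need not be continuous. However, around each point they are close to a constant at all but a bounded number of scales (§3). Campanato's iteration for (1c) then loses only a bounded factor, and gives a subcritical Morrey bound for the strain (§4). Without inertia the iteration runs on single time slices, where the number of bad scales is unbounded. We prove that this number has a sufficiently large exponential moment in time.

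Using a one-sided condition to find a good scale is classical for systems of harmonic-map type; see [Gi]. The bound on the irreversibility multiplier in §5 follows the Lewy–Stampacchia approach of Akagi and Kimura [AK].

## 2. Weak solutions and standard tools

Moving a constant from $\beta$ to $\Psi$, we assume $0\in\beta(\frac12)$. Constants depend only on the data unless stated otherwise. We write $\Omega_r(x)=\Omega\cap B_r(x)$ and
$$\mu=n-\tfrac32 .$$
Let $P_t$ be the Neumann heat semigroup and $p_t$ its kernel.

### 2.1 Weak solutions

All solutions, weak or strong, are required to have the following properties:

* $\varphi,\sigma\in L^2(0,T;H^1)\cap H^1(0,T;(H^1)')$, with $0\le\varphi\le1$ and $\sigma\ge0$;
* $u\in H^1(0,T;V)$ and $\rho u_{tt}\in L^2(0,T;V')$;
* $z\in C([0,T];L^1)$ and $0\le z\le1$;
* the initial conditions hold, and (1a)–(1c) hold variationally.

We then have
$$|\nabla u(x,t)|\le U(x):=|\nabla u_0(x)|+\int_0^T|\nabla u_t(x,s)|\,ds,\qquad |\Psi|\le G(x):=K(1+U(x)^2),\tag{3}$$
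with $G\in L^1(\Omega)$. For weak solutions, (1d) is understood as follows.

*Reversible damage.* There is $\xi\in L^1(Q)$ with $\xi\in\beta(z)$ a.e. and
$$z(t)=P_tz_0-\int_0^tP_{t-s}(\xi+\Psi)\,ds.$$
This includes variational solutions as in [CCMR].

*Irreversible damage.* Here weak solutions are defined for $\beta=\partial I_{[0,1]}$, following Heinemann and Kraus [HK]. Put $g=-\Psi+1_{\{z=0\}}\Psi_+$. We require $z\in H^1(0,T;L^2)\cap L^\infty(0,T;H^1)$, $z_t\le0$, and for a.e. $t$,

$$\int_\Omega (z_t\psi+\nabla z\cdot\nabla\psi)\le\int_\Omega g\psi\qquad\text{for all }0\le\psi\in H^1\cap L^\infty,\tag{4}$$

$$\int_0^t\!\!\int_\Omega z_t^2+\tfrac12\|\nabla z(t)\|_2^2\le\tfrac12\|\nabla z_0\|_2^2+\int_0^t\!\!\int_\Omega gz_t .\tag{5}$$

The last integral converges because $|g|\le G(x)$ and $\int_0^T|z_t|\,dt\le1$.

The weak solutions of [LRR], where $\Psi=\frac12B'(z)\varepsilon(u):\varepsilon(u)+W'(z)$, belong to this class. Their one-sided inequality implies (4). To get (5), subtract the momentum balance tested with $u_t$ from their total energy inequality. Then apply the chain rule in $t$, for a.e. $x$, to $\frac12B(z)\varepsilon(u):\varepsilon(u)+W(z)$, and use that $z_t=0$ a.e. on $\{z=0\}$.

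### 2.2 The heat equation

On bounded time intervals the Gaussian bounds hold [GSC]:
$$c\,t^{-n/2}e^{-C|x-y|^2/t}\le p_t(x,y)\le C\,t^{-n/2}e^{-c|x-y|^2/t}.\tag{6}$$
Define the Morrey norm
$$\|h\|_{\mathcal M}=\sup_{x\in\Omega,\ 0<r\le1}r^{-\mu}\int_{\Omega_r(x)}|h|.$$
The upper bound in (6) gives
$$\|P_th\|_\infty\le Ct^{-3/4}\|h\|_{\mathcal M},\qquad \|(\lambda-\Delta)^{-1}h\|_\infty\le C\lambda^{-1/2}\|h\|_{L^n}\quad(\lambda\ge1).\tag{7}$$

We use maximal $L^p$ regularity for the Neumann heat equation, and the embedding $W^{2,1}_p(Q)\subset C^{1/2}(\overline Q)$ for $p>n+2$ [LSU]. Hölder norms refer to the Euclidean distance.

We also use Kato's inequality. If $y(t)=P_ty(0)+\int_0^tP_{t-s}h\,ds$ with $y(0)\in L^1(\Omega)$ and $h\in L^1(Q)$, then
$$y_+(t)\le P_{t-s}y_+(s)+\int_s^tP_{t-s'}\big(h1_{\{y>0\}}\big)\,ds'\qquad(s<t).\tag{8}$$

### 2.3 Tumor and lactate

Given a measurable $z:Q\to[0,1]$, equations (1a)–(1b) have a unique solution. To see this, truncate $\varphi$ to $[0,1]$ and $\sigma$ to $[0,\infty)$ in the reaction terms, which makes them bounded and Lipschitz. The maximum principle gives $0\le\varphi\le1$ and $0\le\sigma\le C$, so the truncations are inactive.

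Maximal regularity bounds $\varphi$ in each $W^{2,1}_p(Q)$, hence in $C^{1/2}(\overline Q)$, **independently of $z$**. For two inputs $z_1,z_2$, the maximum principle and Gronwall's lemma give
$$\|(\varphi_1-\varphi_2)(t)\|_\infty+\|(\sigma_1-\sigma_2)(t)\|_\infty\le C\mathfrak d+C\int_0^t\|z_1-z_2\|_\infty\,ds.\tag{9}$$

### 2.4 Linear elasticity

Let $\mathbb A(x,t)$ be measurable with values in the range of $A$. Consider
$$\rho v_t-\operatorname{div}(\mathbb A\varepsilon(v))=\operatorname{div}F+f\tag{10}$$
in variational form with test space $V$. Here $F$ is symmetric, and $v$ has zero initial value if $\rho=1$. By Korn's inequality, (10) is uniquely solvable and
$$\|v\|_{L^2}+\|\nabla v\|_{L^2}\le C\big\||F|+|f|\big\|_{L^2}.\tag{11}$$
If $\rho=0$, this holds at each time.

For $r\le1$ put
$$D_r=\begin{cases}\Omega_r(x)&\text{if }\rho=0,\\ \Omega_r(x)\times(\tau-r^2,\tau)&\text{if }\rho=1,\end{cases}\qquad d=n+2\rho .$$
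Call a function $h$ in the energy class *$\mathbb A$-free in $D_r$* if it solves (10) there with $F=f=0$, for test functions in $V$ supported in $B_r(x)$. We use three classical estimates.

**(L1)** If $A_0$ is constant and $h$ is $A_0$-free in $D_r$, then
$$\|\nabla h\|_{L^\infty(D_{r/2})}\le Cr^{-d/2}\|\nabla h\|_{L^2(D_r)}.$$

**(L2)** There is $q_0>2$ such that, for any measurable $\mathbb A$ and any $h$ that is $\mathbb A$-free in $D_r$,
$$r^{-d/q_0}\|\nabla h\|_{L^{q_0}(D_{r/2})}\le Cr^{-d/2}\|\nabla h\|_{L^2(D_r)}.$$

**(L3)** If $\mathbb A\in C^\alpha(\overline Q)$ and $2\le q<\infty$, then (11) holds in $L^q(\Omega\times(0,t))$ for all $t\le T$. The constant depends also on $q$, $\alpha$ and $\|\mathbb A\|_{C^\alpha}$.

These are, respectively, regularity up to the boundary for constant coefficients [Gi, So], the Gehring–Meyers estimate [Gi, GS], and the Calderón–Zygmund estimate. For (L3) see [DK] in the Dirichlet case; for either boundary condition it follows from (L1) by the argument of [CP]. In these results Korn's inequality supplies the coercivity and the Caccioppoli inequalities.

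Now add a term $\operatorname{div}F$ to the right side of (1c). Regard (1c) as (10) for $v=u_t-\rho v_0$, with $B\varepsilon(u)$ as a Volterra perturbation. Successive approximation and Gronwall's lemma give a unique solution, and
$$\int_0^t\|u_t\|_{W^{1,q}}^q\,ds\le C\Big(\|u_0\|_{W^{1,q}}^q+\rho\|v_0\|_{W^{1,q}}^q+\int_0^t\big\||F|+|f|\big\|_q^q\,ds\Big).\tag{12}$$
This holds for $q=2$ with measurable coefficients, and for all $q\in[2,\infty)$ if $\mathbb A=A(\varphi,z)$ is Hölder continuous. If $\rho=0$ and $F=0$, we also get $\|u_t\|_{L^\infty(0,T;V)}\le C$.

## 3. Bounded subsolutions have few bad scales

Let $\mathcal S$ be the set of $z\in C([0,T];L^1)$ with $0\le z\le1$ such that
$$(z(t)-\delta)_+\le P_{t-s}(z(s)-\delta)_++K_\delta(t-s),\qquad K_\delta:=K+|\beta^0(\delta)|,\tag{13}$$
for all $0<\delta<1$ and $0\le s<t\le T$.

*The damage variable of every weak or strong solution lies in $\mathcal S$.* For strong solutions and for reversible weak solutions this follows from (8), because $-\Psi\le K$, $\eta\ge0$, and $\xi\ge\beta^0(\delta)$ on $\{z>\delta\}$. For irreversible weak solutions we have $g\le K$. Testing (4) at time $s'$ with $P_{t-s'}\psi$, where $0\le\psi\in C_c^\infty(\Omega)$, gives $z(t)\le P_{t-s}z(s)+K(t-s)$. This implies (13).

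In this section and the next, $z$ is **any** element of $\mathcal S$, $\varphi$ is given by §2.3, and $\mathbb A=A(\varphi,z)$. We fix $x\in\Omega$ and write $\Omega_r=\Omega_r(x)$. No constant depends on $z$ or $x$.

For a set $I$ of times, define
$$\operatorname{osc}(I,r)=\min_{A_0\in A([0,1]^2)}\ \sup_{t\in I\cap[0,T]}\Big(r^{-n}\int_{\Omega_r}|\mathbb A(\cdot,t)-A_0|^2\Big)^{1/2},$$
with $\sup\emptyset=0$.

**Lemma 1.** *Let $\theta,\kappa,\omega_0\in(0,1)$ and $r_k=\theta^k$. There is $N_0=N_0(\theta,\kappa,\omega_0)$ such that, for every $\tau\in\mathbb R$, the inequality*
$$\operatorname{osc}\big([\tau-r_k^2,\tau-\kappa r_k^2],\,r_k\big)>\omega_0$$
*holds for at most $N_0$ integers $k\ge0$.*

*Proof.* Fix $\delta\in(0,1)$ and let $M=1+K_\delta T$. Set
$$y(t)=(z(t)-\delta)_++K_\delta(T-t)\qquad(0\le t\le T),$$
and extend by $y=M$ for $t<0$ and $y=0$ for $t>T$. Then $0\le y\le M$, and $y(t')\le P_{t'-t}y(t)$ for all real $t<t'$.

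For $t<\tau$ define
$$H(t)=\int_\Omega p_{\tau-t}(x,x')\,y(x',t)^2\,dx'\in[0,M^2].$$
For $t<t'<\tau$, expanding the square and using the semigroup property gives
$$\begin{aligned}&\iint p_{\tau-t'}(x,x')\,p_{t'-t}(x',x'')\,|y(x'',t)-y(x',t')|^2\,dx''dx'\\&\quad=H(t)+H(t')-2\int p_{\tau-t'}(x,x')\,y(x',t')\,\big(P_{t'-t}y(t)\big)(x')\,dx'\\&\quad\le H(t)-H(t').\end{aligned}\tag{14}$$
In particular $H$ is nonincreasing.

Let $r\le1$, $t'=\tau-\kappa r^2/2$ and $t\in I:=[\tau-r^2,\tau-\kappa r^2]$. By (6), both kernels in (14) are at least $c_\kappa r^{-n}$ for $x',x''\in\Omega_r$. Also $|\Omega_r|\ge cr^n$. Let $\bar y$ be the mean of $y(t')$ over $\Omega_r$, which does not depend on $t$. Jensen's inequality gives
$$r^{-n}\int_{\Omega_r}|y(t)-\bar y|^2\le C_\kappa\, a(r),\qquad a(r):=H(\tau-r^2)-H(\tau-\kappa r^2/2).$$

For $t\in I\cap[0,T]$, the function $z$ differs from $y-K_\delta(T-\tau)$ by at most $\delta+K_\delta r^2$. Since $A$ is Lipschitz and $\varphi$ is bounded in $C^{1/2}$, we obtain
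$$\operatorname{osc}(I,r)\le C(\delta+K_\delta r^2+r^{1/2})+C_\kappa\,a(r)^{1/2}.$$

Choose $\delta$ with $C\delta\le\omega_0/4$. The first term is then at most $\omega_0/2$ for all but a bounded number of the radii $r_k$. The intervals $[\kappa r_k^2/2,r_k^2]$ have bounded overlap, so $\sum_k a(r_k)\le C_{\theta,\kappa}M^2$. Hence the second term exceeds $\omega_0/2$ for only a bounded number of $k$. ∎

Lemma 1 concerns times strictly before $\tau$. It does not bound the number of bad scales on a single time slice, since a subsolution can drop suddenly. The next lemma will show that slices with many bad scales are rare.

**Lemma 2.** *Let $\Lambda\ge1$, $b\ge1000\Lambda$ and $h_k=b^{-k}$. Let $E_k\subset[0,T]$, $k\ge0$, be measurable, and put $S_k=E_k+[h_{k+1},h_k]$. If $\sum_k1_{S_k}\le N_0$ on $\mathbb R$, then*
$$\int_0^T\Lambda^{N(t)}\,dt\le(e\Lambda)^{N_0}(T+2),\qquad\text{where } N:=\sum_k1_{E_k}.$$

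*Proof.* Let $F_k=E_k\setminus S_k$. Let $Z_k$ be a maximal subset of $F_k$ with mutual distances at least $h_{k+1}$. Every point of $F_k$ is within $h_{k+1}$ of $Z_k$. Distinct points of $Z_k$ are in fact more than $h_k$ apart, since otherwise the later one would lie in $S_k$.

Define
$$\psi(s)=(1+\log\Lambda-|s|)_+-\min\{1,\operatorname{dist}(s,\mathbb R\setminus[b/4,b/2])\}.$$
This function is 1-Lipschitz, is supported in $[-b/4,b/2]$, and is at least $\log\Lambda$ on $[-1,1]$. Moreover,
$$\int(e^\psi-1)_+\le2e\Lambda,\qquad\int(1-e^\psi)_+\ge(1-e^{-1})\big(\tfrac b4-2\big)\ge\tfrac b{16}.$$

Put $\psi_k(t)=\sum_{a\in Z_k}\psi((t-a)/h_{k+1})$. The summands are supported in the disjoint intervals $I_a=[a-h_k/4,a+h_k/2]\subset[-1,T+1]$. Thus $\psi_k$ is $h_{k+1}^{-1}$-Lipschitz, and
$$\psi_k\ge(\log\Lambda)1_{F_k}-1_{S_k}.\tag{15}$$

Let $W_k=\exp\sum_{j<k}\psi_j$, so that $W_0=1$. The Lipschitz constant of $\log W_k$ is at most $\sum_{j<k}b^{j+1}\le2/h_k$. Hence $\max_{I_a}W_k\le e^2\min_{I_a}W_k$ for $a\in Z_k$, and
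$$\int_{I_a}(W_{k+1}-W_k)=\int_{I_a}W_k(e^{\psi_k}-1)\le h_{k+1}\Big(2e^3\Lambda-\frac b{16}\Big)\min_{I_a}W_k\le0 .$$
Outside these intervals $W_{k+1}=W_k$. Therefore $\int_{-1}^{T+1}W_k\le T+2$ for every $k$.

By (15) and $1_{E_j}\le1_{F_j}+1_{S_j}$, we have $\Lambda^{\sum_{j<k}1_{E_j}}\le(e\Lambda)^{N_0}W_k$. Monotone convergence finishes the proof. ∎

## 4. The strain estimate

We first record one step of Campanato's iteration.

**Lemma 3.** *There are $C_0\ge1$ and $\gamma>0$ with the following property. Let $v$ solve (10) in $D_r$, let $A_0\in A([0,1]^2)$, and put $\omega^2=r^{-d}\int_{D_r}|\mathbb A-A_0|^2$. Then, for $0<\theta\le\frac14$,*
$$\|\nabla v\|_{L^2(D_{\theta r})}\le C_0(\theta^{d/2}+\omega^\gamma)\|\nabla v\|_{L^2(D_r)}+C_0\big\||F|+|f|\big\|_{L^2(D_r)}.$$

*Proof.* Let $v_1$ solve (10) in all of $\Omega$ with data $1_{D_r}F$ and $1_{D_r}f$. If $\rho=1$, let it start from zero at time $\tau-r^2$. By (11), $\|\nabla v_1\|_{L^2}$ is bounded by a multiple of the last term in the claim. The function $v_2=v-v_1$ is $\mathbb A$-free in $D_r$.

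Let $v_3$ solve the same global problem with coefficient $A_0$ and right side $\operatorname{div}\big(1_{D_{r/2}}(\mathbb A-A_0)\varepsilon(v_2)\big)$. By (11), Hölder's inequality, (L2) and the boundedness of $\mathbb A$,
$$\|\nabla v_3\|_{L^2}\le C\omega^\gamma\|\nabla v_2\|_{L^2(D_r)},\qquad\gamma=1-2/q_0 .$$

Finally, $v_2-v_3$ is $A_0$-free in $D_{r/2}$. By (L1),
$$\|\nabla(v_2-v_3)\|_{L^2(D_{\theta r})}\le C\theta^{d/2}\|\nabla v_2\|_{L^2(D_r)}.$$
Adding the three estimates proves the lemma. ∎

**Proposition 4.** *Let $\rho=1$, or let $\rho=0$ and $n\le5$. For every $z\in\mathcal S$, the solution $u$ of (1c) satisfies*
$$\|U^2\|_{\mathcal M}\le C,$$
*where $U$ is defined in (3) and $C$ depends only on the data.*

*Proof.* **Step 1: iteration.** Fix $\theta\le\frac14$ with $C_0\theta^{3/4}\le\frac14$, and set
$$r_k=\theta^k,\qquad\Lambda=2\theta^{3/4-d/2},\qquad\omega_0=\theta^{d/(2\gamma)}.$$
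If $\rho=0$, take $\theta$ so small that also $\theta^{-2}\ge1000\Lambda$. This is possible because $n/2-3/4<2$. It is the only use of $n\le5$.

For a solution $v$ of (10), put
$$X_k=r_k^{3/4-d/2}\|\nabla v\|_{L^2(D_{r_k})},\qquad Y_k=r_k^{3/4-d/2}\big\||F|+|f|\big\|_{L^2(D_{r_k})}.$$
Call $k$ *good* if Lemma 3 applies in $D_{r_k}$ with some $\omega\le\omega_0$, and *bad* otherwise. For good $k$ we get $X_{k+1}\le\frac12X_k+CY_k$. For every $k$ we trivially have $X_{k+1}\le\frac\Lambda2X_k$. If there are $N$ bad indices, induction gives
$$\max_{k\le m}X_k\le\Lambda^N\Big(X_0+2C\max_{k\le m}Y_k\Big).\tag{16}$$

Fix $m$ and define the finite quantity
$$\mathcal E(t)=\max_{k\le m}r_k^{-\mu/2}\|\nabla u(t)\|_{L^2(\Omega_{r_k})}.$$
Then $\mathcal E(0)\le C$. All constants below are independent of $m$.

**Step 2: the case $\rho=0$.** For a.e. $t$, the function $v=u_t(t)$ solves (10) with $F=B\varepsilon(u(t))$. The index $k$ is bad exactly when $t$ belongs to
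$$E_k=\{t\in[0,T]:\operatorname{osc}(\{t\},r_k)>\omega_0\}.$$
If $\tau\in E_k+[r_{k+1}^2,r_k^2]$, then $\operatorname{osc}([\tau-r_k^2,\tau-\theta^2r_k^2],r_k)>\omega_0$. By Lemma 1 with $\kappa=\theta^2$, each $\tau$ has this property for at most $N_0$ values of $k$. Lemma 2 with $b=\theta^{-2}$ therefore gives $\int_0^T\Lambda^{N(t)}dt\le C$.

By the energy estimate $X_0(t)\le C$. So (16) yields
$$\max_{k\le m}X_k(t)\le C\Lambda^{N(t)}(1+\mathcal E(t)),\qquad\text{and hence}\qquad\mathcal E(t)\le C+C\int_0^t\Lambda^{N(s)}(1+\mathcal E(s))\,ds.$$
Gronwall's lemma bounds $\mathcal E$. It follows that $\int_0^TX_k\,dt\le C$, that is,
$$\int_0^T\|\nabla u_t\|_{L^2(\Omega_{r_k})}\,dt\le Cr_k^{\mu/2}\qquad\text{for all }k.\tag{17}$$

**Step 3: the case $\rho=1$.** Now $v=u_t-v_0$ solves (10) with $F=\mathbb A\varepsilon(v_0)+B\varepsilon(u)$. Extend $v$, $F$ and $f$ by zero to $t<0$. The equation remains true whatever the coefficient is for $t<0$. In each application of Lemma 3 we take it to be $A_0$ there.

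For a cylinder with top time $\tau\in(0,T]$, a suitable choice of $A_0$ then gives
$$\omega^2\le\operatorname{osc}([\tau-r_k^2,\tau-\kappa r_k^2],r_k)^2+C\kappa .$$
Fix $\kappa$ with $C\kappa\le\omega_0^2/2$. By Lemma 1 with threshold $\omega_0/2$, the number of bad indices is bounded independently of $\tau$.

Define the nondecreasing function
$$\mathcal Z(t)=1+\max_{k\le m}r_k^{-\mu}\int_0^t\!\!\int_{\Omega_{r_k}}|\nabla v|^2 .$$
Then $\sup_{t\le\tau}\mathcal E(t)^2\le C\mathcal Z(\tau)$. So (16) gives $X_k(\tau)^2\le C_1\mathcal Z(\tau)$ for $k\le m$. By Fubini's theorem,
$$r_k^{-\mu}\int_0^t\!\!\int_{\Omega_{r_k}}|\nabla v|^2\le\int_0^tX_k(\tau)^2\,d\tau+r_k^2X_k(t)^2 .$$
If $C_1r_k^2\le\frac12$, the last term is at most $\frac12\mathcal Z(t)$. For the remaining $k$, the radius $r_k$ is bounded below, so the left side is bounded by the energy estimate. Hence
$$\mathcal Z(t)\le C+2C_1\int_0^t\mathcal Z(\tau)\,d\tau.$$
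Gronwall's lemma bounds $\mathcal Z$, and (17) follows again.

In both cases, (17) and Minkowski's inequality give $\|U\|_{L^2(\Omega_r(x))}\le Cr^{\mu/2}$ for all $x\in\Omega$ and $r\le1$. ∎

## 5. The damage equation with a given source

In this section $\beta$ is either as in (H3) or identically zero. We consider
$$z_t+\eta-\Delta z+\xi=g,\quad\eta\in\mathcal R(z_t),\quad\xi\in\beta(z),\quad\partial_\nu z=0,\quad z(0)=z_0.\tag{18}$$
We use the standard $L^2$ theory of maximal monotone operators [Ba, Br]. In particular, the sum of the Neumann operator $-\Delta$ and a maximal monotone graph is maximal monotone in $L^2$, with domain contained in $H^2$.

Let $\beta_\tau$ be the Yosida approximation of $\beta$. Let $\hat\beta,\hat\beta_\tau\ge0$ be the primitives that vanish at $\frac12$. For $p\ge2$, the function $j(a)=\int_{1/2}^a|\beta_\tau|^{p-2}\beta_\tau$ satisfies
$$0\le j(a)\le|a-\tfrac12|\,|\beta_\tau(a)|^{p-1}.\tag{19}$$

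**Lemma 5 (existence).** *Suppose $|g(x,t)|\le G(x)$, where $G\in L^p(\Omega)$ for all $p<\infty$. Then (18) has a solution with $z\in W^{2,1}_p(Q)$ and $\xi\in L^p(Q)$ for all $p<\infty$, and*
$$0\le\eta\le2G+c_0,\qquad c_0:=\|\Delta z_0\|_\infty+\|\beta^0(z_0)\|_\infty .$$

*Proof.* First let $\mathcal R=0$. Replace $\beta$ by $\beta_\tau$ and test the equation with $j'(z)$. By (19) at $t=0$, we get $\|\beta_\tau(z)\|_{L^p(Q)}\le C(1+\|g\|_{L^p(Q)})$. Maximal regularity and the limit $\tau\to0$ show that the unique $L^2$ solution has the stated regularity.

In the irreversible case, take a time step $\tau$ and let $g^k$ be the time averages of $g$. Starting from $z^0=z_0$, solve
$$\frac{z^k-z^{k-1}}\tau+\eta^k-\Delta z^k+\beta_\tau(z^k)=g^k,\qquad\eta^k\in\mathcal R(z^k-z^{k-1}),\qquad\partial_\nu z^k=0 .$$
This is a coercive maximal monotone problem for $z^k-z^{k-1}$, so it has a solution $z^k\in H^2$.

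We claim that $w^k:=\Delta z^k-\beta_\tau(z^k)\le G+c_0$. This is true for $k=0$. Assume it for $k-1$.

* On $\{z^k<z^{k-1}\}$ we have $\eta^k=0$, so $w^k\le-g^k\le G$.
* A.e. on $\{z^k=z^{k-1}\}$ we have $w^k=w^{k-1}$ and $\eta^k=w^{k-1}+g^k$.

This proves the claim, and also $0\le\eta^k\le2G+c_0$.

Let $E_\tau(z)=\int_\Omega(\frac12|\nabla z|^2+\hat\beta_\tau(z))$, and define $E$ likewise with $\hat\beta$. Testing with $z^k-z^{k-1}$ gives
$$\tau^{-1}\|z^k-z^{k-1}\|_2^2+E_\tau(z^k)-E_\tau(z^{k-1})\le(g^k,z^k-z^{k-1}).$$
So the difference quotients, and then the $w^k$, are bounded in $L^2(Q)$. Since $(-\Delta z^k,\beta_\tau(z^k))\ge0$, both $\Delta z^k$ and $\beta_\tau(z^k)$ are bounded in $L^2(Q)$.

By the Aubin–Lions lemma, a subsequence converges to a triple satisfying $z_t+\eta-\Delta z+\xi=g$, with $\xi\in\beta(z)$, $z_t\le0$ and $0\le\eta\le2G+c_0$. Lower semicontinuity gives
$$\int_Qz_t^2+E(z(T))-E(z_0)\le\int_Qgz_t .$$
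Testing the limit equation with $z_t$ gives equality once $\int_Q\eta z_t$ is added on the left. Thus $\int_Q\eta z_t\ge0$. This forces $\eta z_t=0$ a.e., so $\eta\in\mathcal R(z_t)$.

Finally, $z$ solves the reversible problem with source $g-\eta$, which gives the $L^p$ regularity. ∎

**Lemma 6 (Hölder bound).** *Let $z(t)=P_tz_0+\int_0^tP_{t-s}(h-\xi)\,ds$, with $\xi\in L^1(Q)$ and $\xi\in\beta(z)$ a.e. Suppose $|h(x,t)|\le G_1(x)$ and $\|G_1\|_{\mathcal M}\le M$. Then $\|z\|_{C^{1/16}(\overline Q)}\le C(M)$.*

*Proof.* The function $z$ is bounded: by (H3), or by (7) if $\beta=0$. For $-1\le t<0$ put $z=z_0$, $\xi=\beta^0(z_0)$ and $h=\xi-\Delta z_0$.

Fix $s\in[-1,T)$. Let $y$ solve $y_t-\Delta y+\beta(y)\ni0$ on $(s,T)$, with $\partial_\nu y=0$ and $y(s)=z(s)$. Apply (8) to $\pm(z-y)$, starting at a time $s'>s$, and let $s'\downarrow s$. Monotonicity of $\beta$ and (7) give
$$\|z(t)-y(t)\|_\infty\le C(t-s)^{1/4}.\tag{20}$$

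The Yosida approximations $y_\tau$ of $y$ are uniformly bounded by the maximum principle. Test their equation with $(t-s)^pj'(y_\tau)$ and use (19):
$$\iint\big((t-s)|\beta_\tau(y_\tau)|\big)^p\le p\iint(t-s)^{p-1}j(y_\tau)\le C\iint\big((t-s)|\beta_\tau(y_\tau)|\big)^{p-1}.$$
Hence $(\partial_t-\Delta)[(t-s)y_\tau]=y_\tau-(t-s)\beta_\tau(y_\tau)$ is bounded in $L^p$. Extend $(t-s)y_\tau$ by zero to $t<s$, take $p>n+2$ and let $\tau\to0$. We find that $(t-s)y$ is bounded in $C^{1/2}$, uniformly in $s$.

Let $(x,t)$ and $(x',t')$ be points of $\overline Q$ at distance $\ell\le1$, and choose $s=\min(t,t')-\ell^{1/4}$. Then $|y(x,t)-y(x',t')|\le C\ell^{1/2}/\ell^{1/4}$. By (20), $|z-y|\le C\ell^{1/16}$ at both points. Adding these bounds proves the lemma. ∎

**Lemma 7 (comparison).** *For $i=1,2$, let $z_i\in W^{2,1}_2(Q)$ solve (18) with source $g_i$ and initial value $z_{0,i}$. Suppose $|g_1-g_2|\le e^{\lambda t}G_2(x)$, with $\lambda\ge1$ and $G_2\in L^n(\Omega)$. Then*
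$$\|e^{-\lambda t}(z_1-z_2)\|_{L^\infty(Q)}\le\|z_{0,1}-z_{0,2}\|_\infty+C\lambda^{-1/2}\|G_2\|_{L^n}.$$
*In particular, $z$ in (18) is unique.*

*Proof.* Let $\zeta=(\lambda-\Delta)^{-1}G_2\ge0$ and $b=e^{\lambda t}\zeta+\|z_{0,1}-z_{0,2}\|_\infty$. Then $b_t=\Delta b+e^{\lambda t}G_2\ge0$. By (7) and symmetry, it suffices to show that $y:=z_1-z_2-b\le0$. Note that $y(0)\le0$ and $\partial_\nu y=0$.

Equation (18) says that $\partial_tz_i=\Gamma(\Delta z_i-\xi_i+g_i)$, where $\Gamma(a)=a$ or $\Gamma(a)=\min(a,0)$. In both cases $\Gamma(a)-\Gamma(a')\le(a-a')_+$. On $\{y>0\}$ we have $z_1>z_2$, hence $\xi_1\ge\xi_2$. Therefore
$$y_t\le(\Delta y+b_t)_+-b_t\le(\Delta y)_+\qquad\text{a.e. on }\{y>0\}.$$

Let $m(x,t)=\max_{s\le t}y_+(x,s)$. For a.e. $x$, it is absolutely continuous and nondecreasing in $t$, and $m(x,0)=0$. A.e. on $\{m_t>0\}$ we have $y=m>0$ and $y_t=m_t$. Thus $m_t^2\le m_t\Delta y$ a.e. It remains to prove
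$$\int_Qm_t\,\Delta y\le0,\tag{21}$$
since this gives $m=0$.

Take a time step $\tau$, let $y^k$ be the time averages of $y$, and put $y^0=y(0)$, $m^0=0$ and $m^k=\max(m^{k-1},y^k)$. Since $m^k-m^{k-1}=(y^k-m^{k-1})_+$,
$$\int_\Omega(m^k-m^{k-1})\Delta y^k=-\int_\Omega\nabla m^k\cdot\nabla(m^k-m^{k-1})\le\tfrac12\|\nabla m^{k-1}\|_2^2-\tfrac12\|\nabla m^k\|_2^2 .$$
Summing over $k$ gives $\int_Q\partial_tm_\tau\,\Delta y\le0$, where $m_\tau$ is the piecewise affine interpolant of the $m^k$.

For a.e. $x$ we have $m_\tau\to m$ uniformly in $t$, with domination by $\sup_t|y|\in L^2(\Omega)$. Also $0\le m^k-m^{k-1}\le|y^k-y^{k-1}|$, so $\partial_tm_\tau$ is bounded in $L^2(Q)$. Hence $\partial_tm_\tau\rightharpoonup m_t$ in $L^2(Q)$, and (21) follows. ∎

## 6. Proof of parts (i), (ii) and (iv)

**The fixed-point map.** Let $\alpha=1/16$ and $\bar z\in\mathcal S\cap C^\alpha(\overline Q)$. Solve (1a)–(1c) with $\bar z$ in place of $z$, and put $g=-\Psi(\cdot,\varphi,\bar z,\varepsilon(u))$. By (12), the majorant $G$ in (3) lies in every $L^p$ with $p<\infty$. So Lemmas 5 and 7 give a unique solution $z=:\mathcal T\bar z$ of (18).

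Since $g-\eta\le K$, Kato's inequality (8) shows that $\mathcal T\bar z\in\mathcal S$. Moreover $|g-\eta|\le3G+c_0$. By Proposition 4, $\|G\|_{\mathcal M}$ is bounded **independently of $\bar z$ and of its Hölder norm**. Lemma 6 therefore gives
$$\|\mathcal T\bar z\|_{C^\alpha(\overline Q)}\le R,$$
with $R$ depending only on the data. Hence $\mathcal T$ maps all of $\mathcal S\cap C^\alpha(\overline Q)$ into
$$\mathcal K=\{z\in\mathcal S:\|z\|_{C^\alpha(\overline Q)}\le R\}.$$
This set is nonempty, since $\mathcal S$ contains the constants in $[0,1]$. It is closed under uniform convergence. For $\bar z\in\mathcal K$, (12) bounds $u$ uniformly in $W^{1,q}(0,T;W^{1,q})$ for every $q<\infty$.

**Contraction.** Write $\|h\|_\lambda=\|e^{-\lambda t}h\|_{L^\infty(Q)}$ for $\lambda\ge1$. Take $\bar z_1,\bar z_2\in\mathcal K$, possibly with two sets of data and corresponding maps $\mathcal T_1,\mathcal T_2$. Put
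$$D=\|\bar z_1-\bar z_2\|_\lambda+\mathfrak d.$$
The constants below do not depend on $\lambda$.

By (9), $\|\varphi_1-\varphi_2\|_\lambda+\|\sigma_1-\sigma_2\|_\lambda\le CD$. The difference $\tilde u=u_1-u_2$ solves (1c) with the first set of coefficients and with right side $f_1-f_2+\operatorname{div}F$, where
$$F=\big(A(\varphi_1,\bar z_1)-A(\varphi_2,\bar z_2)\big)\varepsilon(\partial_tu_2)+\big(B(\varphi_1,\bar z_1)-B(\varphi_2,\bar z_2)\big)\varepsilon(u_2).$$
Thus $\|e^{-\lambda t}F\|_{L^q(Q)}\le CD$.

Estimate (12) holds for every $t\le T$. Integrating by parts in $t$, we may therefore insert the weight $e^{-q\lambda s}$ in both of its integrals without changing the constant. This gives
$$\|e^{-\lambda t}\tilde u_t\|_{L^q(0,T;W^{1,q})}\le CD.\tag{22}$$
Consequently
$$e^{-\lambda t}|\nabla\tilde u(x,t)|\le\tilde U(x):=|\nabla\tilde u(x,0)|+\int_0^Te^{-\lambda s}|\nabla\tilde u_t(x,s)|\,ds,\qquad\|\tilde U\|_{L^q}\le CD .$$

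Let $L=1+U_1+U_2$. By (H4), $e^{-\lambda t}|g_1-g_2|\le C(L^2D+L\tilde U)$. Taking $q=2n$, the right side has $L^n(\Omega)$ norm at most $CD$. Lemma 7 now gives
$$\|\mathcal T_1\bar z_1-\mathcal T_2\bar z_2\|_\lambda\le\mathfrak d+C\lambda^{-1/2}\big(\|\bar z_1-\bar z_2\|_\lambda+\mathfrak d\big).\tag{23}$$

Fix $\lambda$ with $C\lambda^{-1/2}\le\frac12$. For a single set of data, $\mathcal T$ is then a contraction of $\mathcal K$, and its fixed point gives a strong solution.

Conversely, the damage variable of any strong solution lies in $\mathcal S\cap C^\alpha(\overline Q)$. It satisfies $z=\mathcal Tz$ by Lemma 7, so it lies in $\mathcal K$ and is the fixed point. This proves (i). Part (ii) follows by applying (23), (22) and (9) to the two fixed points.

**Part (iv).** The coefficients of (1c) are bounded in $C^\alpha(\overline\Omega)$, uniformly in $t$. The Schauder estimate for elliptic systems in divergence form [Gi] says that the solution of (10) with $\rho=0$ satisfies
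$$\|v\|_{C^{1,\alpha}(\overline\Omega)}\le C\big(\|F\|_{C^\alpha(\overline\Omega)}+\|f\|_\infty\big).$$
Apply it with $F=B\varepsilon(u)$ along the successive approximations of §2.4. Gronwall's lemma bounds $u$ and $u_t$ in $C^{1,\alpha}(\overline\Omega)$, uniformly in $t$.

So $\Psi$ is bounded, and $\eta$ is bounded by Lemma 5. If the domain of $\beta$ is $(0,1)$, maximality implies that $\beta^0$ tends to $-\infty$ at $0$ and to $+\infty$ at $1$. Choose $\delta>0$ such that $\delta\le z_0\le1-\delta$ and
$$\min\{-\beta^0(\delta),\ \beta^0(1-\delta)\}\ge\|\Psi+\eta\|_\infty.$$
Applying (8) to $\delta-z$ and to $z-1+\delta$ gives $\delta\le z\le1-\delta$. ∎

## 7. Proof of part (iii)

Take a weak solution. We showed in §3 that $z\in\mathcal S$, so Proposition 4 gives $\|G\|_{\mathcal M}\le C$. By (i), it suffices to show that the solution is strong.

**Reversible damage.** Lemma 6 shows that $z$ is Hölder continuous. By (12), $u$ has the required regularity and $G\in L^p$ for all $p<\infty$. By (8) and monotonicity of $\beta$, the function $z$ coincides with the solution given by Lemma 5 for $g=-\Psi$. So the solution is strong.

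**Irreversible damage.** Recall that $g=-\Psi+1_{\{z=0\}}\Psi_+$ satisfies $|g|\le G$. Let $\tilde g$ be any source as in Lemma 5, and let $(\tilde z,\tilde\eta)$ solve (18) with $\beta=0$ and source $\tilde g$. We claim that, for a.e. $t$,
$$\int_0^t\!\!\int_\Omega|z_t-\tilde z_t|^2+\tfrac12\|\nabla(z-\tilde z)(t)\|_2^2\le\int_0^t\!\!\int_\Omega(g-\tilde g)(z_t-\tilde z_t).\tag{24}$$

Extend $z$ and $\tilde z$ by $z_0$ to negative times, and write $\partial^hy(s)=(y(s)-y(s-h))/h$. The function $-\partial^h\tilde z$ is nonnegative and is admissible in (4). Hence
$$0\le\int_0^t\!\!\int_\Omega\big((z_t-g)\,\partial^h\tilde z+\nabla z\cdot\nabla\partial^h\tilde z\big).$$
By the discrete product rule, the gradient term equals
$$\frac1h\int_{t-h}^t(\nabla z,\nabla\tilde z)\,ds-\|\nabla z_0\|_2^2+\int_0^t\big(\partial^hz(s),\Delta\tilde z(s-h)\big)\,ds .$$

Let $h\to0$. The term containing $g$ converges by dominated convergence in $x$. Indeed, $|g|\le G(x)$, and for a.e. $x$ we have $\partial^h\tilde z\to\tilde z_t$ in $L^1(0,T)$ with $\int_0^T|\partial^h\tilde z|\,ds\le2\|\tilde z\|_\infty$. The other terms converge for a.e. $t$ by Lebesgue differentiation and convergence in $L^2(Q)$.

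Since $z_t\le0\le\tilde\eta$, we have $z_t\Delta\tilde z=z_t(\tilde z_t+\tilde\eta-\tilde g)\le z_t(\tilde z_t-\tilde g)$. We obtain
$$0\le(\nabla z(t),\nabla\tilde z(t))-\|\nabla z_0\|_2^2+\int_0^t\!\!\int_\Omega(2z_t\tilde z_t-g\tilde z_t-\tilde gz_t).\tag{25}$$
The pair $(\tilde z,\tilde g)$ satisfies (5) with equality. Adding that identity to (5) and using (25) gives (24).

Now take $\tilde g=g_j:=\max(-j,\min(g,j))$, with solutions $(z_j,\eta_j)$. By Lemma 5, $|g_j-\eta_j|\le3G+c_0$. By Lemma 6, the $z_j$ are bounded in $C^{1/16}(\overline Q)$. Both $z$ and $z_j$ are monotone in time and uniformly bounded, so the right side of (24) is at most
$$C\int_\Omega(G-j)_+\,dx,$$
which tends to zero. Thus $z_j\to z$ in $L^2(Q)$, and $z$ is Hölder continuous.

By (12), $u$ has the required regularity and $G\in L^p$ for all $p<\infty$. We may therefore take $\tilde g=g$ in (24), which gives $z=\tilde z$. So $z\in W^{2,1}_p(Q)$ for all $p<\infty$, and (1d) holds a.e. with $\eta=\tilde\eta$ and $\xi=-1_{\{z=0\}}\Psi_+\in\partial I_{[0,1]}(z)$. The solution is strong, and the theorem is proved. ∎
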